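\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem*{corollary*}{Corollary}

\newcommand{\defterm}[1]{\textbf{#1}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\gG}{\mathbf{G}}
\newcommand{\gH}{\mathbf{H}}
\newcommand{\gM}{\mathbf{M}}
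\newcommand{\gR}{\mathbf{R}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\gZ}{\mathbf{Z}}

\title[Conjugates of special points via reciprocity]{Galois conjugates of special points via the reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orr proved that Galois conjugation over the reflex field of a Shimura variety preserves special points, their complexity, and special subvarieties.
His proofs pass through the conjecture of Langlands on conjugation of Shimura varieties and the descent data of Milne and Shih.
We deduce these results, for all Shimura varieties, directly from the definition of a canonical model.
The main step is to apply the reciprocity law, at a special point and at its conjugate, to id\`eles supported above a single prime.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Special points and special subvarieties}

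Let $S$ be the canonical model of a Shimura variety $\Sh_K(\gG,X)$ over its reflex field $E$.
Each special point $s$ of $S$ has its own reflex field $E(s)$, usually larger than $E$.
The reciprocity law gives a formula for $\tau(s)$ only when the automorphism $\tau$ fixes $E(s)$.
Thus the definition of a canonical model appears to leave two questions open.

\begin{question} \label{q:points}
Does the whole of $\Gal(\Qbar/E)$ permute the special points of $S$?
\end{question}

\begin{question} \label{q:subvarieties}
Does it permute the special subvarieties of $S$?
\end{question}

Orr \cite[Thm.~5.1, Cor.~5.3]{Orr21} showed that both answers are yes.
He used the conjecture of Langlands on conjugation of Shimura varieties \cite{Lan79}, which is a theorem of Borovoi \cite{Bor84} and Milne \cite{Mil83}, and the construction of canonical models from it by Milne and Shih \cite{MS82}, in which the answers are implicit.
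We shall see that the definition is already enough.

\subsection*{Complexity}

Our main goal is a short proof of Orr's theorem on complexity.
Let $s=[h,g]_K$ be a special point, and let the $\bQ$-torus $\gM$ be the Mumford--Tate group of $h$.
Write $D_\gM$ for the absolute discriminant of the splitting field of $\gM$, and $K_\gM^m$ for the unique maximal compact subgroup of $\gM(\bA_f)$.
Following \cite{Orr21}, which extends \cite[Def.~10.1]{DR18}, the \defterm{complexity} of $s$ is
\[ \Delta(s)=\max\bigl\{D_\gM,\ [K_\gM^m : gKg^{-1}\cap\gM(\bA_f)]\bigr\}. \]
Changing the representative $(h,g)$ conjugates $\gM$ and $gKg^{-1}$ by the same element of $\gG(\bQ)$, so this number depends only on $s$.

\begin{theorem}[{\cite[Thm.~1.3]{Orr21}}] \label{main}
Let $(\gG,X)$ be any Shimura datum, $K\subset\gG(\bA_f)$ any compact open subgroup, and $S$ the canonical model of $\Sh_K(\gG,X)$ over the reflex field $E$.
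If $s\in S$ is special and $\tau\in\Gal(\Qbar/E)$, then $\tau(s)$ is special and $\Delta(\tau(s))=\Delta(s)$.
\end{theorem}

The proof in \cite{Orr21} twists $\gG$ by a torsor coming from the Taniyama group, applies the conjecture of Langlands, and then examines the cocycle with which Milne and Shih untwist the result.

Our proof takes place inside $\gG$ and consists of two short calculations.
Write $\tau[h,1]=[h',b]$ at infinite level.
First, $[h,1]$ is fixed by a regular element of a maximal torus, hence so is $[h',b]$, and this forces $[h',b]$ to be special.
Secondly, we compute $\tau\sigma[h,1]=(\tau\sigma\tau^{-1})[h',b]$ by using the reciprocity law on each side.
The outcome is that conjugation by $b$ is a $\bQ$-isomorphism between the Mumford--Tate groups of $h$ and $h'$, and Theorem~\ref{main} follows at once.

The statement of the theorem presupposes that the canonical model exists, which in general is known through \cite{Bor84} and \cite{Mil83}.
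We use only the two properties which define the model, and nothing about its construction.
The one further arithmetic input is the functoriality of the Artin map.

\subsection*{Motivation and earlier work}

In the Pila--Zannier method for unlikely intersections, one counts the Galois conjugates of a special point or subvariety in terms of complexity.
This is how the above results are used in \cite{DR18}.

When $\tau$ fixes $E(s)$, Theorem~\ref{main} is a direct consequence of the reciprocity law \cite[p.~156]{Daw15}.
The ingredients of our argument also have precedents.
The use of a regular element to detect special points is taken from Daw and Harris \cite[Thm.~2.3]{DH17}.
That the Galois action at a special point determines its Mumford--Tate group over $\bQ_p$ goes back to the theory of complex multiplication of Shimura and Taniyama.
Ullmo and Yafaev \cite[\S\S 2--3]{UY13} formulate this for Shimura varieties.
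They also treat the centre by passing to $\gG/\gG^\der$, and compare points of one Hecke orbit by commuting the Galois and Hecke actions.
Our passage from special points to special subvarieties is in the spirit of Deligne's Principle~B \cite[\S 2]{Del82}.
Related reductions to special points, for variations of Hodge structure, are due to Klingler, Otwinowska and Urbanik \cite{KOU20} and to Kreutz \cite[Thm.~0.15]{Kre21}.

\subsection*{Outline of paper}

Section~\ref{sec:prelim} fixes notation and recalls what a canonical model is.
Section~\ref{sec:points} answers Question~\ref{q:points}, and section~\ref{sec:complexity} completes the proof of Theorem~\ref{main}.
Section~\ref{sec:subvarieties}, which is not needed for Theorem~\ref{main}, answers Question~\ref{q:subvarieties}.

\section{Preliminaries: canonical models} \label{sec:prelim}

Throughout, $(\gG,X)$ is a Shimura datum, subject only to the axioms \cite[2.1.1.1--2.1.1.3]{Del79}.
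In particular $\gG$ is a connected reductive $\bQ$-group and $X$ is a $\gG(\bR)$-conjugacy class of homomorphisms $\bS=\Res_{\bC/\bR}\bG_m\to\gG_\bR$.
We write $\gZ$ for the centre of $\gG$, and $g_p$ for the component of $g\in\gG(\bA_f)$ at a prime $p$.
Number fields are subfields of $\Qbar\subset\bC$.

The Shimura variety $\Sh_K(\gG,X)$ has complex points $\gG(\bQ)\backslash X\times\gG(\bA_f)/K$, written $[h,g]_K$.
Let $\Sh(\gG,X)=\varprojlim_K\Sh_K(\gG,X)$.
By \cite[Prop.~2.1.10]{Del79}, its complex points are classes $[h,g]$ with $h\in X$ and $g\in\gG(\bA_f)$, where
\begin{equation} \label{eqn:points}
[h_1,g_1]=[h_2,g_2] \iff
\begin{array}{l}
h_1=\gamma h_2 \text{ and } g_1=\gamma g_2z \\
\text{for some } \gamma\in\gG(\bQ),\ z\in\overline{\gZ(\bQ)}.
\end{array}
\end{equation}
The bar denotes closure in $\gZ(\bA_f)$; all that will matter about $z$ is that it is central.
The group $\gG(\bA_f)$ acts on the right by the Hecke operators $[h,g]\cdot a=[h,ga]$.

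For $h\in X$, let $\mu_h$ be the cocharacter $t\mapsto h_\bC(t,1)$.
Its conjugacy class is independent of $h$, and the field of definition of this class is the \defterm{reflex field} $E$.
The \defterm{Mumford--Tate group} $\MT(h)$ is the smallest $\bQ$-subgroup of $\gG$ through which $h$ factors.
When it is a torus, we call $h$ \defterm{pre-special} and we call the points $[h,g]$ and $[h,g]_K$ \defterm{special}.
The field of definition of $\mu_h$ is then a number field $E(h)\supset E$.

Suppose that $h$ is pre-special and that $F$ is a finite Galois extension of $\bQ$ containing $E(h)$.
Put $\gR=\Res_{F/\bQ}\bG_m$, so that $\gR(\bA_f)$ is the group of finite id\`eles of $F$.
A point $u\in\gR(\Qbar)$ has coordinates $u_\rho\in\Qbar^\times$, indexed by $\rho\in\Gal(F/\bQ)$.
The \defterm{reciprocity morphism} is the homomorphism of $\bQ$-tori
\begin{equation} \label{eqn:r}
r_h\colon\gR\to\MT(h), \qquad r_h(u)=\prod_\rho(\rho\mu_h)(u_\rho).
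\end{equation}
Its image is a $\bQ$-subtorus through which $\mu_h$ and its complex conjugate both factor, and hence through which $h$ factors.
So $r_h$ is surjective as a morphism of algebraic groups.

A model of $\Sh(\gG,X)$ over $E$ is \defterm{canonical} if it has the following two properties \cite[2.2.4--2.2.5]{Del79}, \cite[\S 12]{Mil05}.
\begin{enumerate}
\item[(C1)] The Hecke operators are defined over $E$.
Thus $\tau(x\cdot a)=\tau(x)\cdot a$ for all complex points $x$, all $a\in\gG(\bA_f)$ and all $\tau\in\Aut(\bC/E)$.
\item[(C2)] Special points are defined over $\Qbar$.
If $h$ and $F$ are as above, $u\in\gR(\bA_f)$, and $\sigma\in\Gal(\Qbar/F)$ lifts $\art_F(u)$, then
\[ \sigma[h,g]=[h,r_h(u)g] \quad\text{for all } g\in\gG(\bA_f). \]
\end{enumerate}
Here $\art_F$ is the Artin map, with values in $\Gal(F^{\mathrm{ab}}/F)$; its sign convention will play no role.
The reciprocity law (C2) is usually stated over $E(h)$, and the version over $F$ follows because the Artin map is compatible with norms.
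The Artin map is also compatible with automorphisms \cite[Ch.~IV, \S\S 5--6; Ch.~VI, \S 5]{Neu99}:
\begin{equation} \label{eqn:artin}
\art_F(\tau u)=\tau\art_F(u)\tau^{-1} \quad\text{for all } \tau\in\Gal(\Qbar/\bQ),
\end{equation}
where $u\mapsto\tau u$ is the $\bQ$-automorphism of $\gR$ induced by $\tau|_F$.
In coordinates, $(\tau u)_\rho=u_{\rho\tau}$.

The canonical model $S_K$ of $\Sh_K(\gG,X)$ is the quotient by $K$ of the canonical model of $\Sh(\gG,X)$.
In particular, the projection $[h,g]\mapsto[h,g]_K$ commutes with $\Aut(\bC/E)$.

\section{Conjugation of special points} \label{sec:points}

By (C1), a point and its conjugates have the same stabiliser in $\gG(\bA_f)$.
This is enough to answer Question~\ref{q:points}.

\begin{theorem} \label{points}
Every $\tau\in\Gal(\Qbar/E)$ sends special points of $\Sh(\gG,X)$ to special points.
The same therefore holds on each $S_K$.
\end{theorem}

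\begin{proof}
Let $h$ be pre-special and write $\tau[h,1]=[h',b]$.
By (C1), $\tau[h,g]=[h',bg]$ for all $g$, so we have to show that $h'$ is pre-special.

Choose a maximal $\bQ$-torus $\gT\subset\gG$ containing $\MT(h)$.
As $\gT(\bQ)$ is Zariski dense in $\gT$, it has an element $t$ at which no root takes the value $1$.
The connected centraliser $Z_\gG(t)^\circ$ is then $\gT$.

Since $t$ fixes $h$, we have $[h,t]=[h,1]$.
Applying $\tau$ gives $[h',bt]=[h',b]$.
By \eqref{eqn:points}, $btb^{-1}=\gamma z$, where $z$ is central and $\gamma\in\gG(\bQ)$ fixes $h'$.
Taking components at any prime $p$, we find that
\[ Z_\gG(\gamma)^\circ_{\bQ_p}=b_p\,\gT_{\bQ_p}\,b_p^{-1}. \]
Hence $Z_\gG(\gamma)^\circ$ is a $\bQ$-torus.
Because $\gamma$ fixes $h'$ and $\bS$ is connected, $h'$ factors through this torus.
\end{proof}

\section{Conjugation and complexity} \label{sec:complexity}

Now that the conjugate of a special point is known to be special, we can use the reciprocity law at both points and compare the results.

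\begin{proposition} \label{tori}
Let $h\in X$ be pre-special, let $\tau\in\Gal(\Qbar/E)$, and let $(h',b)$ be any pair such that $\tau[h,1]=[h',b]$.
Then there is an isomorphism of $\bQ$-tori
\[ f\colon\MT(h)\to\MT(h') \]
whose base change to $\bQ_p$ is conjugation by $b_p$, for every prime $p$.
\end{proposition}

\begin{proof}
By Theorem~\ref{points}, $h'$ is pre-special.
Choose a finite Galois extension $F/\bQ$ containing $E(h)$ and $E(h')$.
With $\gR=\Res_{F/\bQ}\bG_m$, define $\bQ$-homomorphisms $r,r'\colon\gR\to\gG$ by
\[ r(u)=r_h(u), \qquad r'(u)=r_{h'}(\tau u). \]
Their images are $\MT(h)$ and $\MT(h')$.
It is enough to prove that, for every prime $p$,
\begin{equation} \label{eqn:claim}
r'=b_p\,r\,b_p^{-1} \quad\text{as morphisms } \gR_{\bQ_p}\to\gG_{\bQ_p}.
\end{equation}
Indeed, $r$ and $r'$ then have the same kernel, so there is a $\bQ$-isomorphism $f$ between their images with $f\circ r=r'$.
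Over $\bQ_p$, this $f$ is conjugation by $b_p$, by \eqref{eqn:claim}.

Fix $p$, and consider the morphism of $\bQ_p$-varieties
\[ c\colon\gR_{\bQ_p}\to\gG_{\bQ_p}, \qquad c(u)=b_p\,r(u)\,b_p^{-1}\,r'(u)^{-1}. \]

\emph{The morphism $c$ takes values in $\gG^\der$.}
Let $\nu\colon\gG\to\gG/\gG^\der$ be the quotient map.
The cocharacters $\mu_h$ and $\mu_{h'}$ belong to one conjugacy class, which is defined over $E$.
So $\lambda=\nu\circ\mu_h=\nu\circ\mu_{h'}$ is fixed by $\tau$.
By \eqref{eqn:r},
\[ \nu(r'(u))=\prod_\rho(\rho\lambda)(u_{\rho\tau})=\prod_\rho(\rho\tau\lambda)(u_{\rho\tau})=\nu(r(u)). \]
As $\gG/\gG^\der$ is commutative, it follows that $\nu\circ c=1$.

\emph{The morphism $c$ sends $\gR(\bQ_p)$ into $\gZ$.}
Regard $u\in\gR(\bQ_p)$ as an id\`ele which is $1$ away from $p$, and let $\sigma\in\Gal(\Qbar/F)$ lift $\art_F(u)$.
By \eqref{eqn:artin}, $\tau\sigma\tau^{-1}$ lifts $\art_F(\tau u)$.
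Using (C1), then (C2) for $h$, and finally (C2) for $h'$, we get
\[ [h',b\,r(u)]=\tau[h,r(u)]=\tau\sigma[h,1]=(\tau\sigma\tau^{-1})[h',b]=[h',r'(u)\,b]. \]
By \eqref{eqn:points}, there are $\gamma\in\gG(\bQ)$ and $z\in\gZ(\bA_f)$ such that
\[ b\,r(u)\,b^{-1}\,r'(u)^{-1}=\gamma z. \]
At a prime $\ell\neq p$, the left hand side is $1$, so $\gamma=z_\ell^{-1}$ is central.
At $p$, the equation now says that $c(u)=\gamma z_p$ is central.

Thus $c$ sends $\gR(\bQ_p)$ into the finite group $\gZ\cap\gG^\der$.
Since $\gR_{\bQ_p}$ is an open subvariety of an affine space, it is irreducible and its $\bQ_p$-points are Zariski dense.
Hence $c$ is constant, equal to $c(1)=1$.
This proves \eqref{eqn:claim}.
\end{proof}

\begin{corollary*}[Theorem~\ref{main}]
If $s\in S_K$ is special and $\tau\in\Gal(\Qbar/E)$, then $\tau(s)$ is special and $\Delta(\tau(s))=\Delta(s)$.
\end{corollary*}

\begin{proof}
Write $s=[h,g]_K$ and $\tau[h,1]=[h',b]$, so that $\tau(s)=[h',bg]_K$.
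By Proposition~\ref{tori}, $\gM=\MT(h)$ and $\gM'=\MT(h')$ are isomorphic $\bQ$-tori, so $D_\gM=D_{\gM'}$.
By the same proposition, conjugation by $b$ is an isomorphism of topological groups $\gM(\bA_f)\to\gM'(\bA_f)$.
It carries $K_\gM^m$ onto $K_{\gM'}^m$, and it carries $gKg^{-1}\cap\gM(\bA_f)$ onto $(bg)K(bg)^{-1}\cap\gM'(\bA_f)$.
So the two indices agree as well.
\end{proof}

\section{Conjugation of special subvarieties} \label{sec:subvarieties}

Finally we use Proposition~\ref{tori} to answer Question~\ref{q:subvarieties}.
A \defterm{special subvariety} of $S_K$ is a subvariety of the form $[X_\gH^+,g]_K$, where $(\gH,X_\gH)$ is a Shimura subdatum of $(\gG,X)$, $X_\gH^+$ is a connected component of $X_\gH$, and $g\in\gG(\bA_f)$.
We need two standard facts, neither of which involves a Galois action.
For these, and for the equivalence with the definition by Hecke correspondences used in \cite{Orr21}, see \cite[\S 2]{Moo98} and \cite[\S 3]{MO13}.
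\begin{enumerate}[(a)]
\item The special points of a special subvariety are Zariski dense in it.
\item For any $\bQ$-subgroup $\gH'\subset\gG$, the points of $X$ which factor through $\gH'_\bR$ form finitely many $\gH'(\bR)^+$-orbits.
If $O$ is one of these orbits and $b\in\gG(\bA_f)$, then $[O,b]_K$ is a special subvariety.
\end{enumerate}
By (a) and (C2), special subvarieties are defined over $\Qbar$.

\begin{theorem} \label{subvarieties}
If $W\subset S_K$ is a special subvariety and $\tau\in\Gal(\Qbar/E)$, then $\tau(W)$ is a special subvariety.
\end{theorem}

\begin{proof}
Extend $\tau$ to $\bC$, and write $W=[X_\gH^+,g]_K$.
For an open subgroup $K_1\subset gKg^{-1}$, the morphism $\cdot\,g\colon S_{K_1}\to S_K$ is defined over $E$ and maps special subvarieties onto special subvarieties.
We may therefore assume that $g=1$ and that $K$ is neat.

Let $Y=[X_\gH,\gH(\bA_f)]\subset\Sh(\gG,X)(\bC)$, and let $Y_K$ be its projection to $S_K(\bC)$.
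Then $Y_K$ is the image of the finite morphism $\Sh_{K\cap\gH(\bA_f)}(\gH,X_\gH)\to S_{K,\bC}$, so it is Zariski closed and has $W$ as an irreducible component.
Hence $\tau(W)$ is an irreducible component of $\tau(Y_K)$.
By (C1), $\tau(Y)$ is stable under $\gH(\bA_f)$.

We first find a single $b\in\gG(\bA_f)$ such that
\begin{equation} \label{eqn:lift}
\text{every point of } \tau(W) \text{ has the form } [y,b]_K \text{ with } [y,b]\in\tau(Y).
\end{equation}
For each open subgroup $L\subset K$, let $V_L$ be the conjugate by $\tau$ of the complex variety $\Sh_{L\cap\gH(\bA_f)}(\gH,X_\gH)$.
There are compatible morphisms $V_L\to S_{L,\bC}$, and the image of $\varprojlim V_L(\bC)$ is $\tau(Y)$.
Since $K$ is neat, the maps $V_L\to V_K$ and $S_L\to S_K$ are finite \'etale covers.
Let $U$ be the universal cover of a component of $V_K(\bC)$ which maps onto $\tau(W)$.
Choose $u_0\in U$ and a point of $\varprojlim V_L(\bC)$ above its image in $V_K(\bC)$.
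This determines compatible lifts $U\to V_L(\bC)$.
They give a map $\phi\colon U\to\tau(Y)$ whose projections $\phi_L\colon U\to S_L(\bC)$ are continuous, with $\phi_K(U)=\tau(W)$.

Write $\phi(u_0)=[y_0,b]$.
Under $y\mapsto[y,b]_K$, the component of $X$ containing $y_0$ is a covering space of a component of $S_K(\bC)$.
So there is a continuous map $\eta\colon U\to X$ with $\eta(u_0)=y_0$ and $\phi_K=[\eta,b]_K$.
For every $L$, the maps $\phi_L$ and $[\eta,b]_L$ are lifts of $\phi_K$ which agree at $u_0$, so they are equal.
Thus $\phi=[\eta,b]$, proving \eqref{eqn:lift}.

Now let $P$ be the set of pre-special $y\in X$ with $[y,b]\in\tau(Y)$.
Let $\gH'$ be the connected $\bQ$-subgroup of $\gG$ generated by the tori $\MT(y)$ for $y\in P$.
If $y\in P$, then $[y,b]=\tau[h,a]$ for some $h\in X_\gH$ and $a\in\gH(\bA_f)$.
Theorem~\ref{points}, applied to $\tau^{-1}$, shows that $h$ is pre-special.
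Since $\tau[h,1]=[y,ba^{-1}]$ and $\MT(h)\subset\gH$, Proposition~\ref{tori} gives
\[ \MT(y)_{\bQ_p}\subset b_p\,\gH_{\bQ_p}\,b_p^{-1} \quad\text{for every prime } p. \]
Therefore $b^{-1}\gH'(\bQ)b\subset\gH(\bA_f)$, and for $y\in P$ and $\gamma\in\gH'(\bQ)$ we have
\[ [\gamma y,b]=[y,b]\cdot b^{-1}\gamma^{-1}b\in\tau(Y). \]
The rational points of a connected linear algebraic $\bQ$-group are dense in its real points \cite[Thm.~5.4]{Mil05}, and $\tau(Y_K)$ is closed.
Hence $[\gH'(\bR)^+y,b]_K\subset\tau(Y_K)$ for all $y\in P$.

By (b), as $y$ runs through $P$, the sets $[\gH'(\bR)^+y,b]_K$ run through finitely many special subvarieties $W_1,\dots,W_n$.
By \eqref{eqn:lift}, their union contains all the special points of $\tau(W)$.
These points are Zariski dense in $\tau(W)$, by (a) and Theorem~\ref{points}.
So $\tau(W)\subset W_i\subset\tau(Y_K)$ for some $i$.
As $\tau(W)$ is an irreducible component of $\tau(Y_K)$, we conclude that $\tau(W)=W_i$.
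\end{proof}

\end{document}
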